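\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\title{A Fair Way to Break the Ties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\bigo}{\mathrm{O}}
\newcommand{\lit}[1]{\mathtt{#1}}
\newcommand{\newterm}[1]{{\bfseries #1}}
\newcommand{\des}{\mathop{\mathrm{des}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\begin{document}
\maketitle

\begin{abstract}
Conger and Howald found the first-order term in the probability that riffle
shuffling turns one deck with repeated cards into another. We give a short
proof of their theorem directly from the definition of a shuffle, with no
use of descents or of the Bayer--Diaconis formula. The method is to sort
the cards by random labels and compare two ways of breaking ties. It also
shows that the factor of 13 gained by dealing bridge back and forth
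persists when the shuffler cuts the deck unevenly.
\end{abstract}

\section{Introduction}

A shuffled deck remembers something about the order it started in, but in
most games only part of that memory matters. A blackjack player ignores
suits, and a bridge player ignores the order in which her thirteen cards
arrived. Both situations can be modeled by a deck in which some of the
cards are identical.

Conger and Howald \cite{CH} discovered what such a deck remembers longest.
Their theorem expresses the leading bias after many shuffles in terms of
two easy counts, one taken in the starting deck and one in the finishing
deck. It is the basis of their advice that bridge should be dealt back and
forth instead of around the table. Their proof goes by way of an exact
formula for the probability of each permutation of a deck of distinct
cards.

One may ask: ``Is the exact formula needed?'' and ``Does the advice survive
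for a shuffler who does not obey that formula?'' We show that the answers
are ``No'' and ``Yes, if his only fault is an uneven cut.'' The new proof,
in Section~\ref{sect:proof}, consists of one comparison and one count, and
it relies on no earlier theorem.

\section{A Brief History of the Formula}

The standard model of riffle shuffling is due to Gilbert and Shannon
\cite{Gilbert} and to Reeds \cite{Reeds}. Bayer and Diaconis \cite{BD}
extended it to shuffles with $a$ packets, $k$ ordinary shuffles being the
case $a=2^k$. They proved that a permutation $\pi$ of $n$ cards with
$\des(\pi)$ descents then occurs with probability
\begin{equation}\label{eq:bd}
  \frac1{a^n}\binom{a+n-\des(\pi)-1}{n}.
\end{equation}
Decks with repeated cards were taken up by Conger and Viswanath \cite{CV}
and by Assaf, Diaconis, and Soundararajan \cite{ADS}.

Conger and Howald prove their theorem in three steps. They sum
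\eqref{eq:bd} over the coset of permutations carrying one deck to the
other. They expand the sum in powers of $1/a$ and recognize the linear
coefficient as a multiple of the mean of ascents minus descents on that
coset. Finally they evaluate the mean one position at a time. Bal\'azs and
Szab\'o \cite{BS} later quoted the theorem and applied it to further
dealing problems. The proof in \cite{CH} is the only one we know, although
we have not seen Conger's thesis \cite{Thesis} or the monograph \cite{DF}.
In the proof below the first two steps disappear, along with
\eqref{eq:bd}, and a direct count takes the place of the third.

The ingredients have a history of their own. Undoing a shuffle by sorting
random labels, and noticing that the result is uniform when the labels are
distinct, goes back to Reeds; see Aldous and Diaconis \cite{AD}. Lalley
\cite[Lemma 3]{Lalley} couples a shuffle with a uniform permutation so that
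the two differ only among cards with equal labels, and Sellke
\cite[\S2]{Sellke} builds on that coupling. We use a form of it too. Most
important, Conger and Howald themselves explain, in a heuristic paragraph
preceding their proof, that the bias should come from cuts in which just
one packet holds two cards. Our contribution is to observe that the
coupling turns their heuristic into a complete proof, constant included.

\section{Repeated Cards and Random Labels}\label{sect:labels}

A \newterm{deck} is a sequence $D=D(1),\ldots,D(n)$ of card values, read
from the top down. If the value $v$ occurs $n_v\ge1$ times, then the number
of different reorderings of $D$ is
\[
  N=\frac{n!}{\prod_v n_v!}.
\]
An \newterm{$a$-shuffle} cuts the deck into $a$ consecutive packets, some
possibly empty, and interleaves them without disturbing the order inside
any packet. Every combination of a cut and an interleaving has the same
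probability. We write $\pr_a(D\to D')$ for the chance that this turns the
\newterm{source} $D$ into the \newterm{target} $D'$.

Number the packets $1,\ldots,a$ from the top, and \newterm{label} each
position of the shuffled deck with the packet its card came from. The
multiplicities of the labels record the cut and their arrangement records
the interleaving, so the combinations correspond exactly to the $a^n$
possible sequences of labels. To undo the shuffle, sort the cards by label,
letting cards with equal labels keep their order. For example, cutting
$\lit{AABAB}$ as $\lit{AA}\,|\,\lit{B}\,|\,\lit{AB}$ and interleaving can
produce $\lit{A}_3\lit{A}_1\lit{B}_2\lit{B}_3\lit{A}_1$, which sorts back
to $\lit{A}_1\lit{A}_1\lit{B}_2\lit{A}_3\lit{B}_3$. So the definition can
be restated as follows.
\begin{quote}
Give the cards of $D'$ independent uniform labels from $\{1,\ldots,a\}$ and
sort them, keeping equally labeled cards in order. Then $\pr_a(D\to D')$ is
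the probability that the result is $D$.
\end{quote}

\section{Calculating the First-Order Term}\label{sect:proof}

We keep the vocabulary of \cite{CH}. A card of value $u$ lying anywhere
above a card of value $v$ forms a \newterm{$u$-$v$ pair} with it. If the
two are adjacent, the pair is a \newterm{$u$-$v$ digraph}. Put
\begin{align*}
  W(D,u,v)&=\#\{\text{$u$-$v$ digraphs in $D$}\}
           -\#\{\text{$v$-$u$ digraphs in $D$}\},\\
  Z(D',u,v)&=\#\{\text{$u$-$v$ pairs in $D'$}\}
           -\#\{\text{$v$-$u$ pairs in $D'$}\}.
\end{align*}
In the example above, $W(\lit{AABAB},\lit{A},\lit{B})=2-1$ and
$Z(\lit{AABBA},\lit{A},\lit{B})=4-2$. Fix any linear order on the values.

\begin{theorem}[Conger and Howald]\label{thm:WZ}
For every deck $D$ and every reordering $D'$ of it, as $a\to\infty$,
\[
  \pr_a(D\to D')=\frac1N+c_1(D,D')\,a^{-1}+\bigo(a^{-2}),
\]
where
\[
  c_1(D,D')=\frac{n}{2N}\sum_{u<v}\frac{W(D,u,v)\,Z(D',u,v)}{n_un_v}.
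\]
\end{theorem}

The idea can be seen with two cards, $D=D'=\lit{AB}$. The sort would be
perfectly fair if we settled equal labels by tossing a coin. But equal
labels, which have probability $1/a$, are always settled in favor of
$\lit{AB}$. So $\lit{AB}$ has probability $\frac12+\frac1{2a}$. In a larger
deck each pair of cards adds a bias of the same kind.

\begin{proof}[Proof of Theorem~\ref{thm:WZ}]
Label the cards of $D'$ at random and sort them in two ways. Let $X$ be the
deck obtained when equally labeled cards keep their order, and $Y$ the deck
obtained when they are put in uniformly random order. The second procedure
treats all $n$ cards alike, so $Y$ is uniform, and
\begin{equation}\label{eq:compare}
  \pr_a(D\to D')-\frac1N=\pr(X=D)-\pr(Y=D).
\end{equation}

Call a pair of cards with equal labels a \newterm{tie}. If there is no tie,
then $X=Y$. Two given pairs, overlapping or not, are both ties with
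probability $a^{-2}$. Hence labelings with more than one tie contribute
$\bigo(a^{-2})$ to \eqref{eq:compare}, and a given pair is the only tie
with probability $a^{-1}+\bigo(a^{-2})$.

Suppose that a given $u$-$v$ pair of $D'$ is the only tie. If $u=v$, then
again $X=Y$. If not, regard the two cards as one block. By symmetry, the
block and the other $n-2$ cards are sorted into each of their $(n-1)!$
orders with equal probability. With the block reading $uv$, the number of
these orders that spell $D$ is
\[
  \#\{\text{$u$-$v$ digraphs in $D$}\}\cdot\frac{n!}{Nn_un_v},
\]
since the block must cover such a digraph and the other cards can then be
placed in $\prod_w n_w!/(n_un_v)$ ways. The same holds with $u$ and $v$
exchanged. The block always reads $uv$ in $X$, but in $Y$ it reads $vu$
half the time. So, conditional on this tie, the right side of
\eqref{eq:compare} equals
\begin{equation}\label{eq:onetie}
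  \frac12\cdot\frac{W(D,u,v)}{(n-1)!}\cdot\frac{n!}{Nn_un_v}
  =\frac{n}{2N}\cdot\frac{W(D,u,v)}{n_un_v}.
\end{equation}
Add this over all the pairs of $D'$. A $v$-$u$ pair contributes the
negative of a $u$-$v$ pair, so the total is $c_1(D,D')$.
\end{proof}

\begin{note}
The error term is explicit. With $m=\binom n2$, the chance of more than one
tie is at most $\binom m2a^{-2}$, and the chance that a given pair is the
only tie is within $(m-1)a^{-2}$ of $a^{-1}$. Each of the $m$ contributions
\eqref{eq:onetie} is half the difference of two probabilities, so it is at
most $\frac12$ in absolute value. The error in Theorem~\ref{thm:WZ} is
therefore at most $m(m-1)a^{-2}$.
\end{note}

\section{The Fixed Target Case (Dealing Bridge)}

In \cite{CH} a bridge deal is described by two decks, each with 13 cards of
each of the values $\lit{N}<\lit{E}<\lit{S}<\lit{W}$. The dealing method
$D'$ lists the players in the order they are served. The outcome $D$ says
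who ends up holding each card of the unshuffled deck. That outcome occurs
exactly when the shuffle carries $D$ to $D'$, so the
\newterm{variation distance} of the deal from uniform is
\begin{equation}\label{eq:tvd}
  \frac12\sum_D\left|\pr(D\to D')-\frac1N\right|.
\end{equation}

\subsection{Fair Cuts}

We first recall how Conger and Howald's factor of 13 follows. The three
methods they compare are ordered, cyclic, and back-and-forth dealing:
\[
  \lit{N}^{13}\lit{E}^{13}\lit{S}^{13}\lit{W}^{13},\qquad
  (\lit{NESW})^{13},\qquad
  (\lit{NESWWSEN})^6\lit{NESW}.
\]
In each, $Z(D',u,v)$ has one value $z$ for all $u<v$. For ordered dealing
$z=169$. The other two methods proceed in rounds of four cards. Two
different rounds yield one $u$-$v$ pair and one $v$-$u$ pair between them,
and these cancel, so $z$ is the number of $\lit{NESW}$ rounds minus the
number of $\lit{WSEN}$ rounds. Thus $z=13$ for cyclic dealing and $z=1$ for
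back-and-forth dealing. By Theorem~\ref{thm:WZ}, the coefficient of
$a^{-1}$ in \eqref{eq:tvd} is proportional to $z$.

\subsection{Biased Cuts}

Now suppose the shuffler cuts off a $\mathrm{Binomial}(n,p)$ number of
cards, where $0<p<1$, and then interleaves the two packets uniformly. For
$p\ne\frac12$ formula \eqref{eq:bd} fails, but the labels remain. By
Diaconis, Fill, and Pitman \cite[Example 7]{DFP} (see
\cite[Proposition 1]{Fulman} for a proof), $k$ such shuffles are described
just as in Section~\ref{sect:labels}, except that each label is now a
string of $k$ independent binary digits, each equal to 0 with probability
$p$. The strings are ordered lexicographically.

\begin{theorem}\label{thm:biased}
Fix $0<p<1$, and deal bridge after $k$ such shuffles. As $k\to\infty$, the
ratio of the variation distances for ordered and cyclic dealing tends to
$13$, and so does the ratio for cyclic and back-and-forth dealing.
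\end{theorem}

\begin{proof}
Let $s=p^2+(1-p)^2$ and $t=p^3+(1-p)^3$. Then $t<s$, and $s^2\le t$ by the
Cauchy--Schwarz inequality. A given pair is a tie with probability $s^k$,
and two given pairs are both ties with probability $s^{2k}$ or $t^k$, which
is $\bigo(t^k)$ in either case.

Repeat the proof of Theorem~\ref{thm:WZ}. The deck $Y$ is still uniform,
but the position of the block need not be. Let $r_i$ be the probability
that a given pair is the only tie and that its block lands on positions $i$
and $i+1$. By symmetry $r_i$ is the same for all pairs, and
$\sum_i r_i=s^k+\bigo(t^k)$. On this event the other cards fall into each
of their $(n-2)!$ orders with equal probability. So for a $u$-$v$ pair with
$u\ne v$, the conditional difference \eqref{eq:onetie} becomes
$n(n-1)/(2Nn_un_v)$ if $D$ reads $uv$ at those positions, the negative of
this if it reads $vu$, and zero otherwise. Adding over pairs and positions,
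\[
  \pr(D\to D')=\frac1N+\frac{n(n-1)}{2N}\sum_{i=1}^{n-1}
  r_i\,\frac{Z(D',D(i),D(i+1))}{n_{D(i)}n_{D(i+1)}}+\bigo(t^k).
\]

Let $\varepsilon_i(D)$ be $1$, $0$, or $-1$ according as $D(i)$ is less
than, equal to, or greater than $D(i+1)$. For each of the three dealing
methods, \eqref{eq:tvd} is then $z\Delta_k+\bigo(t^k)$, where
\[
  \Delta_k=\frac{52\cdot51}{4\cdot169\,N}
  \sum_D\Bigl|\sum_i r_i\,\varepsilon_i(D)\Bigr|
\]
does not depend on the method. It remains to check that $\Delta_k$
dominates the error. Choose $i$ with $r_i$ largest, and choose a deck $D$
that reads $\lit{NESN}$ in positions $i-1,\ldots,i+2$, omitting an
$\lit{N}$ that would fall outside the deck. Exchanging that $\lit{E}$ and
$\lit{S}$ changes $\varepsilon_i$ from $1$ to $-1$ and leaves every other
$\varepsilon_j$ alone. So for one of these two decks the inner sum has
absolute value at least $r_i$, and $r_i\ge s^k/51-\bigo(t^k)$. Since $t<s$,
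it follows that $t^k/\Delta_k\to0$. The two ratios therefore tend to
$169/13$ and $13/1$.
\end{proof}

\section{Two Remaining Questions}

\begin{enumerate}
\item {\bf Can counting ties give a realistic error bound?}

For 52 cards the constant $m(m-1)$ is about 1.8 million, because we made no
use of cancellation among labelings with several ties. For numerical work
one should still turn to the bound in terms of Eulerian numbers reported in
\cite[\S7]{CH}. It would be pleasant to match that bound by sorting alone.

\item {\bf What if the riffle is biased, and not only the cut?}

Our comparison works because the labels treat all the cards alike. A
shuffler who drops cards in clumps gives correlated labels to neighboring
positions, and then $Y$ need not be uniform. We do not know how much such a
shuffler gains by dealing back and forth.
\end{enumerate}

\end{document}
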